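\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\kn}{K_{n,n}}

\title{Sharp asymptotics for monochromatic cycle partitions\\ of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the vertices of any large $r$-locally coloured $\kn$ can be partitioned into $r\ln r+O(r\ln\ln r)$ monochromatic cycles. Up to the error term this is optimal, even if only $r$ colours are used in total and paths are allowed in place of cycles.\\
We also show that $(\frac12+o(1))r\ln r$ cycles suffice for any large $r$-coloured complete graph. So asymptotically, bipartite hosts need at least twice as many cycles as complete ones.
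\end{abstract}

\section{Introduction}

How many disjoint monochromatic cycles does it take to cover the vertices of an edge-coloured graph? This question grew out of Ramsey theory and has been studied for several decades. An \emph{$r$-colouring} is an arbitrary assignment of $r$ colours to the edges. As usual, we regard a vertex or an edge as a cycle.

Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP} proved that $O(r^2\log r)$ cycles suffice for every $r$-coloured $K_n$, and conjectured that $r$ are enough. Gy\'arf\'as~\cite{Gya} had made the same conjecture for paths. The cycle conjecture holds for $r=2$~\cite{BT} and fails for all $r\ge3$~\cite{Pok}. For large $n$, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} lowered the upper bound to $100r\log r$. Recently, Li and Wang~\cite{LW} found colourings that need $(1-o(1))r\log\log r$ paths, so no linear bound is possible.

The problem for $\kn$ has a parallel history. Haxell~\cite{Hax} gave the first bound independent of $n$. Peng, R\"odl and Ruci\'nski~\cite{PRR} improved it to $O(r^2\log r)$, and Lang and Stein~\cite{LS} to $4r^2$ for large $n$. We know of no better published upper bound. Pokrovskiy~\cite{Pok} conjectured that $2r-1$ paths always suffice. This was refuted in~\cite{LW}, and Liu and Wu~\cite{LiuWu} showed that it already fails for $r=4$.

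\medskip

The bound of Lang and Stein holds more generally for \emph{$r$-local colourings}. These may use any number of colours, as long as each vertex sees at most $r$ of them. Conlon and Stein~\cite{CS} brought local colourings into the subject, and S\'ark\"ozy~\cite{Sar} obtained the bound $O(r\log r)$ for large $r$-locally coloured complete graphs. Lang and Stein conjectured a linear bound for both $K_n$ and $\kn$. They also raised the possibility that local colourings of $\kn$ need more paths than ordinary ones.

Our main result solves the bipartite problem asymptotically.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for every $r\ge3$ and all $n\ge n_0(r)$.
\begin{enumerate}[(a)]
\item Every $r$-locally coloured $\kn$ can be partitioned into at most $r\ln r+Cr\ln\ln r$ monochromatic cycles.
\item Some $r$-colouring of $\kn$ has no partition into fewer than $r\ln r-Cr\ln\ln r$ monochromatic paths.
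\end{enumerate}
\end{theorem}

Thus the answer is $(1+o(1))r\ln r$ for paths and for cycles, and for ordinary and local colourings alike. The proof also determines the price of an incomplete cover.

\begin{theorem}\label{thm:partial}
Let $r\ge3$, let $1/r\le\eps\le1$, and let $n$ be large. In the worst case, the number of disjoint monochromatic cycles needed to cover all but $\eps n$ vertices of $\kn$ is $r\ln(1/\eps)+O(r\ln\ln r)$. This holds both for $r$-colourings and for $r$-local colourings.
\end{theorem}

So the uncovered part decays exponentially in the number of cycles until about $n/r$ vertices remain. From there, a lower-order number of cycles completes the partition.

Our method also improves the upper bounds of~\cite{GRSS,Sar} for complete graphs.

\begin{theorem}\label{thm:complete}
Let $r\ge3$ and $n\ge n_0(r)$.
\begin{enumerate}[(a)]
\item Every $r$-coloured $K_n$ can be partitioned into at most $\frac12r\ln r+O(r\sqrt{\ln r})$ monochromatic cycles.
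\item Every $r$-locally coloured $K_n$ can be partitioned into at most $r\ln r+O(r\ln\ln r)$ monochromatic cycles.
\end{enumerate}
\end{theorem}

We do not claim that Theorem~\ref{thm:complete} is sharp, and we leave the following open.

\begin{problem}
Determine the cycle partition number of large complete graphs asymptotically in $r$. Is it the same for ordinary and for local colourings?
\end{problem}

The main difficulty lies in Theorem~\ref{thm:main}(a). The usual strategy sets aside a monochromatic absorber and then removes cycles greedily. It loses a factor of two in each part. A greedy cycle may cover only a $1/(2r)$ fraction of what is left, and we need $1/r$. Moreover, an absorber in one colour may have only $n/r$ vertices, so the greedy phase has to continue until about $n/r^2$ vertices are left. We avoid the second loss by using many absorbers and balancing them at the end. To avoid the first, we let uncovered vertices take partners that are already covered. A preliminary random step ensures that enough such partners are available at every later stage.

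We prove the upper bounds in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. The two sections can be read separately. Throughout, we write
\[
\ell:=\ln r,
\]
and all constants in $O(\cdot)$ are absolute. We assume that $r$ is sufficiently large, since bounded $r$ is covered by~\cite{LS}.

\section{Proof of the upper bounds}\label{sec:upper}

We use the framework of~\cite{GRSS,LS}: we find monochromatic connected matchings, turn them into cycles by the method of \L uczak~\cite{Luc}, and absorb the remaining vertices. The new work is mainly in Subsection~\ref{sec:match}.

\subsection{Monochromatic matchings}\label{sec:match}

A bipartite graph with two classes of size $n$ is \emph{$\delta$-complete} if each vertex has at most $\delta n$ non-neighbours in the opposite class.

\begin{lemma}\label{lem:match}
Let $0<\delta\le r^{-10}$, and let $G$ be an $r$-locally coloured $\delta$-complete bipartite graph with classes $A,B$ of size $n$.
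\begin{enumerate}[(a)]
\item There is a matching that misses at most $4\delta n$ vertices and uses at most $r\ell+O(r\ln\ell)$ colours.
\item For $1/r\le\eps\le1$, there is a matching that misses at most $\eps n/2$ vertices and uses at most $r\ln(1/\eps)+O(r\ln\ell)$ colours.
\end{enumerate}
\end{lemma}

Giving each monochromatic component its own colour preserves $r$-locality. So the lemma holds with components in place of colours.

Fix $G$ as in the lemma. Let $N_c(x)$ be the neighbourhood of $x$ in colour $c$, and let $V_c$ be the set of vertices that see $c$. A \emph{weighting} is a non-negative function $w$ on $V(G)$. We write $w(X)=\sum_{x\in X}w(x)$ and $|w|=w(V(G))$, and we compare weightings pointwise. Call $w$ \emph{balanced} if $w(A)=w(B)$. By locality,
\begin{equation}\label{eq:local}
\sum_c w(V_c)\le r|w|.
\end{equation}

Let $\mu$ be the constant weighting $1/n$. A \emph{fractional matching} assigns non-negative numbers to the edges, and it \emph{covers} the weighting given by their sums at the vertices. Since $G$ is bipartite, the support of a fractional matching covering $w\le\mu$ contains a matching that misses at most $|\mu-w|n$ vertices. So it is enough to find fractional matchings.

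\subsubsection{Flows and hubs}

A \emph{flow} of colour $c$ assigns a number $F(x,y)\ge0$ to each ordered pair for which $xy$ is an edge of colour $c$. Its \emph{source} is $x\mapsto\sum_yF(x,y)$, its \emph{target} is $y\mapsto\sum_xF(x,y)$, and its \emph{size} is the sum of all its values. It goes \emph{from $p$ to $q$} if its source is at most $p$ and its target is at most $q$. Note that flows are always monochromatic.

\begin{lemma}\label{lem:flow}
Let $p,q$ be weightings and $\mathcal H$ a set of colours, and suppose that $e:=\sum_{c\in\mathcal H}\sum_xp(x)q(N_c(x))>0$. Then there is a flow from $p$ to $q$ of size at least
\[
e\Big/\sum_{c\in\mathcal H}\big(p(V_c)+q(V_c)\big).
\]
In particular, if $p,q\le\mu$ are non-zero and supported on opposite classes, there is one of size at least $\frac{|p|(|q|-\delta)}{r(|p|+|q|)}$.
\end{lemma}

\begin{proof}
In colour $c$, the values $p(x)q(y)/(p(V_c)+q(V_c))$ define a flow from $p$ to $q$. The largest of these flows, over $c\in\mathcal H$, has the required size. For the second statement, take all colours and use~\eqref{eq:local}.
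\end{proof}

A \emph{hub} of colour $c$ is a balanced weighting $h$ such that, for every balanced weighting $w\le h/(4\ell)$, some fractional matching of colour $c$ covers exactly $h-w$. We find hubs by an extremal choice of the kind that Koml\'os and Szemer\'edi~\cite{KS} used to find expanders. Given a weighting $u$, let $e_c(X)$ be the sum of $u(x)u(y)$ over the edges $xy$ of colour $c$ inside $X$.

\begin{lemma}\label{lem:hub}
Let $u\le\mu$, and suppose that $e_c(X)\ge d\,u(X)>0$, where $d\ge r^{-3}$. Then there is a hub $h\le u$ of colour $c$ with $|h|\ge d/1000$.
\end{lemma}

\begin{proof}
Put $\gamma=1/\ell$. Among the sets $Z\subseteq X$ with $u(Z)>0$, choose one that maximises $e_c(Z)^{1-\gamma}/u(Z)$. As $e_c(X)\le1$, the maximum is at least $d$. Put $d'=e_c(Z)/u(Z)$. From $e_c(Z)\le u(Z)^2$ we get $e_c(Z)\ge d'^2$. Hence $d'\ge d'^{2\gamma}d$, and so $d'\ge d^{1/(1-2\gamma)}\ge d/1000$.

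Let $M$ give each edge $xy$ of colour $c$ in $Z$ the value $u(x)u(y)/u(Z)$. The weighting $h$ covered by $M$ is balanced, with $h\le u$ and $|h|=2d'$.

Consider a partition $Z=Z_1\cup Z_2$, and put $\xi_i=e_c(Z_i)/e_c(Z)$, where $\xi_1\le\xi_2$. The choice of $Z$ gives $\xi_1^{1-\gamma}+\xi_2^{1-\gamma}\le1$. Since $\xi_1\le1/2$, it follows that
\[
1-\xi_1-\xi_2\ge(2^\gamma-1)\xi_1\ge\tfrac23\gamma\xi_1 .
\]
So the total value $M(Z_1,Z_2)$ of the edges between the parts satisfies $h(Z_1)\le(3\ell+1)M(Z_1,Z_2)$. Thus, for every partition,
\begin{equation}\label{eq:cut}
M(Z_1,Z_2)\ge\min\{h(Z_1),h(Z_2)\}/(4\ell).
\end{equation}

Now let $w\le h/(4\ell)$ be balanced. Take $P\subseteq Z\cap A$, let $Q$ be its neighbourhood in $Z$ in colour $c$, and put $Z_1=P\cup Q$ and $Z_2=Z\setminus Z_1$. Then $M(Z_1,Z_2)=h(Q)-h(P)$. As $w$ is balanced, \eqref{eq:cut} gives
\[
w(Q)-w(P)\le\min\{w(Z_1),w(Z_2)\}\le h(Q)-h(P).
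\]
This is Hall's condition for the balanced weighting $h-w$.
\end{proof}

A \emph{scheme} is a finite sequence of moves. The $j$th move is either a hub $g_j$ with $|g_j|\ge r^{-4}$, or a flow with source $g_j$ and target $q_j$. For a hub we put $q_j=0$. We require that $\sum_jg_j\le\mu$, and that
\begin{equation}\label{eq:load}
q_1+\dots+q_j\le\ell^{-2}(g_1+\dots+g_{j-1})\qquad\text{for every }j.
\end{equation}
In words, flows may draw on a small fraction of the weight covered earlier. The \emph{remainder} of the scheme is $\mu-\sum_jg_j$. Its \emph{cost} is the number of colours it uses plus the number of its hubs.

\begin{lemma}\label{lem:scheme}
If there is a scheme with cost $m$ and remainder $u$, then some fractional matching in at most $m+O(r)$ colours covers a weighting $w\le\mu$ with $|\mu-w|\le2|u|$.
\end{lemma}

\begin{proof}
By~\eqref{eq:load}, we can distribute each $q_j$ among the earlier moves so that move $i$ receives a total \emph{load} of at most $\ell^{-2}g_i$. Go through the flows in reverse order. If flow $i$ currently has load $w_i$, scale it down at each vertex so that its source becomes $g_i-w_i$. Reduce the loads that it places on earlier moves accordingly. Together, the reduced flows form a fractional matching $M$ that covers
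\[
\sum_{i\text{ a flow}}g_i+\sum_{i\text{ a hub}}w_i,
\]
where $w_i\le\ell^{-2}g_i$ is the final load of hub $i$. For each hub put $\Delta_i=w_i(B)-w_i(A)$. Since the weighting covered by $M$ is balanced, $|\sum_i\Delta_i|\le|u|$.

We now balance the hubs by adding load to their lighter sides, always keeping $w_i\le g_i/(4\ell)$. The load on either side will never exceed $\ell^{-2}|g_i|/2$ in total. So on each side, the \emph{room} $g_i/(4\ell)-w_i$ always has weight at least
\[
|g_i|/(10\ell)\ge\max\{\ell|\Delta_i|/5,\ r^{-5}\}.
\]
Let $D$ be the smaller of $\sum_{\Delta_i>0}\Delta_i$ and $\sum_{\Delta_i<0}|\Delta_i|$, and suppose that $D>0$. Let $p$ be the total room in $A$ of the hubs with $\Delta_i>0$, and let $q$ be the total room in $B$ of those with $\Delta_i<0$. Lemma~\ref{lem:flow} gives a flow from $p$ to $q$ of size at least
\[
\frac1{3r}\max\{\ell D/5,\ r^{-5}\}.
\]
Distribute its source and target among the rooms of these hubs. Add to $M$, and to the loads, the largest multiple of this flow by a factor at most $1$ for which no $\Delta_i$ passes through zero. Then repeat.

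Each step uses one colour and preserves $\sum_i\Delta_i$. If the factor is less than $1$, some hub becomes balanced and stays so. This happens at most once per hub, which is paid for in $m$. After $90r$ steps with factor $1$ we have $D\le e^{-6\ell}=r^{-6}$, and at most three further such steps are possible. So we reach $D=0$ within the allowed number of colours.

Now $\sum_i|\Delta_i|\le|u|$. Balance the hubs by adding this much further load, which will stay uncovered. Finally, cover each $g_i-w_i$ in the colour of its hub.
\end{proof}

\subsubsection{Thinning}

Let $z\le\mu$ be balanced with $|z|\le\ell^{-7}$. Put
\[
\rho=\frac{\mu-z}{4\ell^2},\qquad \sigma=\rho(A)=\rho(B),
\]
and note that $\sigma\ge1/(5\ell^2)$ and $|z|\le\ell^{-4}\sigma$. For a vertex $v$ and $t>0$, let $\Gamma(v,t)$ be the union of those sets $N_c(v)$ for which $z(N_c(v))\le t/r$. Then $z(\Gamma(v,t))\le t$.

The next lemma covers part of $z$ with few colours. Afterwards, no later remainder can concentrate on a typical set $\Gamma(v,t)$ unless it admits an unusually large flow.

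\begin{lemma}\label{lem:thin}
There are a weighting $u_0\le z$, a set $S$ with $\mu(S)\le r^{-3}$, and $O(r\ln\ell)$ flows whose sources sum to $z-u_0$ and whose targets sum to at most $\rho$, with the following property.

Let $v\notin S$, let $t\in[1/r,2]$ be a power of two, let $u\le u_0$, and let $\rho'\le\rho$ satisfy $|\rho-\rho'|\le|z|$. If every flow from $u$ to $\rho'$ has size at most $\nu$, then
\[
u(\Gamma(v,t))\le2\ell^{-10}t+r^{-3}+3r\ell^{-4}\nu .
\]
\end{lemma}

\begin{proof}
For each colour $c$ that occurs in $G$, define
\[
\pi_c=\frac{\rho(V_c)+\ell^4z(V_c)}{\sigma},\qquad
\phi_c(x)=\frac{\rho(N_c(x))}{\sigma\pi_c},\qquad
\psi_c(y)=\frac{z(N_c(y))}{\sigma\pi_c}.
\]
Then $\sum_c\pi_c\le3r$ by~\eqref{eq:local}. Moreover $\phi_c\le1$ and $\psi_c\le\ell^{-4}$, and at every vertex
\begin{equation}\label{eq:means}
1-\delta/\sigma\le\sum_c\pi_c\phi_c\le1,\qquad\sum_c\pi_c\psi_c\le\ell^{-4}.
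\end{equation}
The flow $F_c(x,y)=z(x)\rho(y)/(\sigma\pi_c)$ of colour $c$ has source $\phi_cz$ and target $\psi_c\rho$.

Let $k=\lceil90r\ln\ell\rceil$. Choose colours $c_1,\dots,c_k$ independently, each equal to $c$ with probability $\pi_c/(3r)$. With the remaining probability, choose a dummy colour with zero flow and $\phi=\psi=0$. Our $j$th flow is $F_{c_j}$, with the values leaving $x$ multiplied by $\prod_{i<j}(1-\phi_{c_i}(x))$. The sources sum to $z-z\prod_j(1-\phi_{c_j})$. The targets sum to at most $\Psi\rho$, where $\Psi=\sum_j\psi_{c_j}$.

By~\eqref{eq:means}, and as $e^x\le1+2x$ on $[0,1]$, we have $\mathbb E\,e^{\ell^4\Psi(y)}\le e^{k/r}$. Hence $\mathbb P(\Psi(y)>1)\le r^{-10}$. Delete all values entering vertices $y$ with $\Psi(y)>1$. Their expected total is at most $kr^{-10}$, so with probability at least $2/3$ it is at most $r^{-3}$. Let $u_0$ be what is left of $z$ after subtracting the resulting sources.

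Next fix $v$ and $t$, and write $\Gamma=\Gamma(v,t)$. Call $c$ \emph{large} if $\sum_{x\in\Gamma}z(x)\phi_c(x)>\ell^4t/r$, and \emph{small} otherwise. By~\eqref{eq:means} and $z(\Gamma)\le t$,
\begin{equation}\label{eq:large}
\sum_{c\text{ large}}\big(\rho(V_c)+z(V_c)\big)\le\sigma\sum_{c\text{ large}}\pi_c\le\sigma r\ell^{-4}.
\end{equation}
Let $\Gamma_1$ consist of those $x\in\Gamma$ with $\sum_{c\text{ large}}\rho(N_c(x))\ge\sigma/2$, and put $\Gamma_2=\Gamma\setminus\Gamma_1$. These sets do not depend on our random choices.

Every $x\in\Gamma_2$ satisfies $\sum_{c\text{ small}}\pi_c\phi_c(x)\ge1/3$. So
\[
Y=\sum_{x\in\Gamma_2}z(x)\prod_{j:\ c_j\text{ small}}\big(1-\phi_{c_j}(x)\big)
\]
has expectation at most $(1-\frac1{9r})^kt\le\ell^{-10}t$. Changing one $c_j$ changes $Y$ by at most $\ell^4t/r$. The bounded differences inequality~\cite{McD} gives
\[
\mathbb P(Y>2\ell^{-10}t)\le\exp\big(-2r^2/(k\ell^{28})\big)\le e^{-\sqrt r}.
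\]
Let $S$ be the set of vertices $v$ for which this event occurs for one of the $O(\ell)$ values of $t$. With probability at least $2/3$ we have $\mu(S)\le r^{-3}$. Fix an outcome in which both this bound and the bound on the deleted values hold.

Now take $v,t,u,\rho',\nu$ as in the statement. Then $u(\Gamma_2)\le2\ell^{-10}t+r^{-3}$. Each $x\in\Gamma_1$ satisfies $\sum_{c\text{ large}}\rho'(N_c(x))\ge\sigma/3$. Apply Lemma~\ref{lem:flow} to the restriction of $u$ to $\Gamma_1$, the weighting $\rho'$ and the large colours. By~\eqref{eq:large}, we obtain $\nu\ge\ell^4u(\Gamma_1)/(3r)$, which proves the lemma.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:match}}

We build a scheme in four stages. The current remainder is always called $u$.

\medskip\noindent\emph{Stage 1: hubs.}
While $|u|>\ell^{-7}$, we add a hub. In this stage $u$ is balanced, so $\sum_ce_c(V_c)\ge|u|^2/5$. By~\eqref{eq:local} and Lemma~\ref{lem:hub}, there is a hub $h\le u$ with $|h|\ge|u|/(5000r)$. Hence the stage costs $O(r\ln\ell)$. Let $z$ be the remainder at its end, and define $\rho$ and $\sigma$ as above. We set aside three copies of $\rho$, one for each of the later stages.

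\medskip\noindent\emph{Stage 2: thinning.}
Add the flows of Lemma~\ref{lem:thin}, using the first copy of $\rho$. This also costs $O(r\ln\ell)$.

\medskip\noindent\emph{Stage 3: the greedy process.}
This stage runs while $|u|>1/(r\ell^3)$. We divide it into phases. A new phase begins whenever $|u|$ has fallen to at most half of its value at the start of the current phase. There are at most $2\ell$ phases. A phase that begins with remainder $\bar u$ is given the \emph{stock}
\[
s=\frac{\mu-\bar u}{8\ell^3}.
\]
All targets in the scheme will be taken from the stocks and the three copies of $\rho$. Therefore~\eqref{eq:load} holds.

Let $s'$ be the unused part of the current stock, and let $\rho'$ be the unused part of the second copy of $\rho$. A flow reduces $|u|$ by the weight of its target. So whenever we are about to choose a move,
\begin{equation}\label{eq:used}
|\bar u|\le2|u|,\qquad|s-s'|\le|u|,\qquad|\rho-\rho'|\le|z|.
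\end{equation}
For each colour $c$, put
\[
W_c=\{x: s'(N_c(x))\ge2|u|/r\}.
\]
Any weighting $p$ supported on $W_c$ with $|p|\le2|u|/r$ is the source of a flow of colour $c$ to $s'$. To see this, spread $p(x)$ over $N_c(x)$ in proportion to $s'$.

Fix a number $0<R\le2$. We allow three kinds of moves:
\begin{enumerate}[(M1)]
\item a flow from $u$ to $\rho'$ of size at least $R|u|/r$;
\item a hub $h\le u$ with $|h|\ge10|u|/r$;
\item a flow from $u$ to $s'$ of size $R|u|/r$.
\end{enumerate}
If (M3) is unavailable, then by the observation above,
\begin{equation}\label{eq:Wsmall}
u(W_c)<R|u|/r\qquad\text{for every colour }c.
\end{equation}

\begin{claim}\label{cl:rich}
If none of these moves is available, then
\[
\sum_cu(W_c\cap A)\,u(W_c\cap B)\ge u(A)u(B)-O(\ell^{-3})|u|^2 .
\]
\end{claim}

\begin{proof}
Give each pair in $A\times B$ the product of the $u$-weights of its ends. We show that all pairs, apart from a total weight of $O(\ell^{-3})|u|^2$, are edges of some colour $c$ inside $W_c$.

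Let $t$ be the power of two with $\ell^7|u|\le t<2\ell^7|u|$. Then $t\in[1/r,2]$. As $|u|\ge r^{-2}$, we may discard all non-edges and all pairs meeting $S$. Since (M1) is unavailable, Lemma~\ref{lem:thin} applies with $\nu=2|u|/r$. It gives $u(\Gamma(x,t))=O(\ell^{-3})|u|$ for all $x\notin S$. So we may also discard all pairs in which one end lies in the set $\Gamma(\cdot,t)$ of the other. Each remaining edge of colour $c$ lies inside $W_c\cup D_c$, where
\[
D_c=\{x\notin W_c: z(N_c(x))>t/r\}.
\]

Fix a vertex $x$, and let $X$ be the union of the sets $N_c(x)$ with $x\in D_c$. Then $s'(X)\le2|u|$. By~\eqref{eq:used}, we get $s(X)\le3|u|$, and hence
\[
z(X)\le\mu(X)=8\ell^3s(X)+\bar u(X)\le25\ell^3|u|.
\]
So $x$ lies in at most $25r\ell^{-4}$ of the sets $D_c$. Consequently,
\begin{equation}\label{eq:D}
\sum_cu(D_c)\le25r\ell^{-4}|u|.
\end{equation}
By~\eqref{eq:Wsmall} and~\eqref{eq:D}, the pairs between $W_c$ and $D_c$, over all $c$, have weight $O(\ell^{-4})|u|^2$.

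Finally, suppose that $\sum_ce_c(D_c)>\ell^{-3}|u|^2$. By~\eqref{eq:D}, some colour then satisfies the hypothesis of Lemma~\ref{lem:hub} with $X=D_c$ and $d=\ell|u|/(25r)$. This provides a move (M2), a contradiction.
\end{proof}

We now take $R=1-2/\ell$ and show that a move is always available. Put $\alpha=u(A)/|u|$, where by symmetry $\alpha\ge1/2$.

If $\alpha\ge1-1/\ell$, apply Lemma~\ref{lem:flow} to the restrictions of $u$ to $A$ and of $\rho'$ to $B$. As $|u|=O(\ell^{-4})\rho'(B)$, there is a flow of size at least $(1-O(\ell^{-4}))\alpha|u|/r$. This is a move (M1).

Otherwise, suppose that no move is available. Put $x_c=u(W_c\cap A)/u(A)$ and $y_c=u(W_c\cap B)/u(B)$. Claim~\ref{cl:rich} gives $\sum_cx_cy_c\ge1-O(\ell^{-2})$. On the other hand,
\[
x_cy_c\le\big(\alpha x_c+(1-\alpha)y_c\big)\big((1-\alpha)x_c+\alpha y_c\big).
\]
The first factor equals $u(W_c)/|u|$, so it is less than $R/r$ by~\eqref{eq:Wsmall}. The second factors sum to at most $r$ by~\eqref{eq:local}. Hence $\sum_cx_cy_c\le R=1-2/\ell$, a contradiction.

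A move of cost $k$ multiplies $|u|$ by at most $e^{-Rk/r}$. Therefore Stage~3 costs at most
\[
\frac rR\ln(r\ell^3)+2=r\ell+O(r\ln\ell).
\]
For part~(b), we instead stop as soon as $|u|\le\eps/4$. Stage~3 then costs at most $r\ln(1/\eps)+O(r)$, and Lemma~\ref{lem:scheme} completes the proof. For part~(a) we need one more stage.

\medskip\noindent\emph{Stage 4: the colours at two vertices.}
Now $|u|\le\sigma/r$. Choose $a\in A$ at random, with probability $\rho(a)/\sigma$. For each neighbour $x$ of $a$, let $c(x)$ be the colour of $ax$, and spread $u(x)$ over $N_{c(x)}(x)$ in proportion to $\rho$. This defines at most $r$ flows. Their targets lie in $A$ and sum to at most
\[
\rho\cdot\sum_{x\in N(a)}\frac{u(x)}{\rho(N_{c(x)}(x))}.
\]
Each $x$ sees at most $r$ colours, so the expectation of the last sum is at most $r|u|/\sigma\le1$. Fix $a$ for which the sum is at most $1$, and add these flows, using the third copy of $\rho$. Then do the same with $A$ and $B$ exchanged.

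This stage costs at most $2r$. Only non-neighbours of the two chosen vertices remain, so $|u|\le2\delta$. Lemma~\ref{lem:scheme} finishes the proof. \qed

\subsection{Matchings in complete graphs}

Let $G_0$ be an $r$-locally coloured graph with $n$ vertices and minimum degree at least $(1-\delta)n$. Its \emph{double cover} $G$ has two copies of $V(G_0)$ as its classes. Two copies in different classes are adjacent if their originals are. We colour each edge of $G$ by the monochromatic component of $G_0$ that contains its original. Then $G$ is $\delta$-complete and $r$-locally coloured, so Lemma~\ref{lem:match} applies. For ordinary colourings we can do better.

\begin{lemma}\label{lem:half}
If $G_0$ uses only $r$ colours and $0<\delta\le r^{-10}$, then $G$ has a matching that misses at most $4\delta n$ vertices and uses at most $\frac12r\ell+O(r\sqrt\ell)$ colours of $G$.
\end{lemma}

\begin{proof}
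We follow the proof of Lemma~\ref{lem:match}(a), keeping $u$, $s'$ and $\rho'$ symmetric under the exchange of the two copies. In Stages~1 and~3, replace each move by one half of it together with one half of its mirror image. This uses the same colour and reduces $|u|$ by the same amount, although a hub now costs up to $3$. The flows of Stage~2 are automatically symmetric, as they are determined by $z$ and a sequence of colours.

In Stage~3, take $R=2-4\ell^{-1/2}$. Suppose that none of (M1)--(M3) is available, and put $a_c=u(W_c)/|u|$. By symmetry and Claim~\ref{cl:rich}, we have $\sum_ca_c^2\ge1-O(\ell^{-3})$.

The colours of $G$ fall into $r$ groups, one for each colour of $G_0$. Within a group, the sets $V_c$ are disjoint. So the numbers $a_1\ge a_2\ge\dots$ of some group, padded with zeros, satisfy
\begin{equation}\label{eq:group}
\sum_ia_i\le1\qquad\text{and}\qquad\sum_ia_i^2\ge\frac{1-O(\ell^{-3})}r.
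\end{equation}
Put $k_0=\lceil r\sqrt\ell\rceil$. We claim that
\[
a_1+\dots+a_k\ge1-e^{-Rk/r}\qquad\text{for some }1\le k\le k_0 .
\]
If not, the first $k_0$ partial sums of $(a_i)$ are at most those of the decreasing sequence $b_i=e^{-R(i-1)/r}(1-e^{-R/r})$. Summation by parts then gives $\sum_{i\le k_0}a_i^2\le\sum_{i\le k_0}a_ib_i\le\sum_ib_i^2$. Hence
\[
\sum_ia_i^2\le\tanh\Big(\frac R{2r}\Big)+\frac1{k_0}\le\frac{1-\ell^{-1/2}}r,
\]
contrary to~\eqref{eq:group}.

By~\eqref{eq:Wsmall}, for each of these $k$ colours there is a flow to $s'$ whose source is the restriction of $u$ to $W_c$. As the sets $V_c$ are disjoint, we can add all $k$ flows at once. This costs at most $k$ and multiplies $|u|$ by at most $e^{-Rk/r}$.

Thus Stage~3 costs at most $(r/R)\ln(r\ell^3)+k_0=\frac12r\ell+O(r\sqrt\ell)$. The rest of the proof is unchanged.
\end{proof}

\subsection{From matchings to cycles}

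We use the standard terminology of the regularity method. The following form of \L uczak's lemma~\cite{Luc} is well known; see~\cite[Section~2.2]{LS}.

\begin{lemma}\label{lem:luczak}
Let $m\ge1$ and $d,\eta>0$, and let $\xi>0$ be sufficiently small. Suppose an edge-coloured graph has disjoint clusters of a common size, which is large in terms of $\xi$ and the number of clusters. Let $H$ be an edge-coloured graph on the clusters in which each edge is a $\xi$-regular pair of density at least $d$ in its colour. If a matching of $H$ lies in $m$ monochromatic components, then at most $m$ disjoint monochromatic cycles cover all but an $\eta$ fraction of the vertices of the matched clusters.
\end{lemma}

\begin{lemma}\label{lem:almost}
For every $\eta>0$ and all $n\ge n_0(r,\eta)$, the upper bounds of Theorems~\ref{thm:main} and~\ref{thm:complete} hold if up to $\eta n$ vertices may be left uncovered. The constants in the bounds do not depend on $\eta$.
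\end{lemma}

\begin{proof}
Choose $1/r,\eta\gg\delta\gg\beta\gg\xi$. As in~\cite{LS}, we first bound the total number of colours. Delete the edges of all colours seen by fewer than $\beta n$ vertices. This deletes at most $2r\beta n^2$ edges and leaves at most $2r/\beta$ colours.

Apply the multicolour regularity lemma with parameter $\xi$ and at least $1/\xi$ clusters, respecting the bipartition in the case of $\kn$. Join two clusters if they form a $\xi$-regular pair in all remaining colours and at least half of the possible edges between them remain. Give the pair its densest colour, which has density at least $\beta/(4r)$. All but an $O(r\beta)$ fraction of the eligible pairs are joined. The resulting colouring is $r$-local. Indeed, if a cluster saw $r+1$ colours, then by regularity one of its vertices would see them too.

In the bipartite case, discarding at most a $\delta$ fraction of the clusters leaves a $\delta$-complete graph. Apply Lemma~\ref{lem:match}(a) with monochromatic components as colours, and then Lemma~\ref{lem:luczak}.

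In the complete case, we similarly obtain a reduced graph $G_0$ in which every vertex is adjacent to all but a $\delta$ fraction of the vertices. Apply Lemma~\ref{lem:match}(a) or Lemma~\ref{lem:half} to its double cover. Split each cluster into two equal halves, and replace each edge of $G_0$ by the four corresponding pairs of halves. These pairs are still regular and dense, and each non-trivial monochromatic component stays connected. The new reduced graph contains the double cover, so Lemma~\ref{lem:luczak} applies again.
\end{proof}

The same argument, with Lemma~\ref{lem:match}(b), proves the upper bound in Theorem~\ref{thm:partial}.

\subsection{The absorbing method}

We finish with the absorbing argument of~\cite{EGP}. The absorber is provided by results of~\cite{Hax,PRR}; see~\cite[Section~2.3]{LS}.

\begin{lemma}\label{lem:absorber}
For every $d>0$ there is a $\beta>0$ such that the following holds for large $n$. Every bipartite graph with classes of size $n$ and at least $dn^2$ edges has a subgraph with classes $A',B'$ of equal size at least $\beta n$ that remains hamiltonian after deleting any $k\le\beta|A'|$ vertices from each class.
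\end{lemma}

We also need to cover a small set using a much larger one. Such one-sided covers were studied in~\cite{EGP,GRSSb}, and for local colourings Conlon and Stein~\cite{CS} obtained a cover by $r^2$ cycles. We need a linear bound.

\begin{lemma}\label{lem:oneside}
For every $r$ there is a $\gamma>0$ with the following property. Suppose that the complete bipartite graph between $A$ and $B$ is $r$-locally coloured and $|B|\le\gamma|A|$. Then $B$ can be covered by at most $r$ disjoint monochromatic cycles that together use exactly $|B|$ vertices of $A$.
\end{lemma}

\begin{proof}
We shrink a set $A'$, starting from $A'=A$. Call a colour \emph{anchored} if some $2r$ vertices of $B$, its \emph{anchors}, are joined to all of $A'$ in that colour. The \emph{main colour} of $b\in B$ is a most frequent colour on the edges from $b$ to $A'$.

Suppose that a colour $c$ is not anchored but is the main colour of $4r^2$ vertices. By averaging, at least $|A'|/(2r)$ vertices of $A'$ are joined in colour $c$ to at least $2r$ of them. So some $2r$ of them have at least $2^{-4r^2}|A'|/(2r)$ common neighbours in colour $c$ in $A'$. Replace $A'$ by these common neighbours. Now $c$ is anchored, and previously anchored colours remain so. Each vertex of $A'$ sees all anchored colours, so this process stops after at most $r$ steps.

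There are at most $r^2$ main colours, as each is seen by at least $|A'|/r$ vertices of $A'$. Hence the set $B_0$ of vertices whose main colour is not anchored has size at most $4r^4$. Choose $A''\subseteq A'$ with $|A''|\ge r^{-4r^4}|A'|$ such that each $b\in B_0$ sends only one colour to $A''$. Assign this colour to $b$, and assign to every other vertex of $B$ its main colour. A vertex of $A''$ sees all assigned colours, so there are at most $r$ of them. If $\gamma$ is small enough, then $|A''|$ and $|A'|/(2r^2)$ are both at least $|B|$.

Let $B_c$ be the set of vertices assigned colour $c$. Join two of them if they have at least $|B|$ common neighbours in colour $c$. We claim that this auxiliary graph has a Hamilton cycle, possibly a degenerate one.

The set $B_c\cap B_0$ is a clique, which settles the case that $c$ is not anchored. So suppose $c$ is anchored. By inclusion--exclusion, any $2r$ vertices with main colour $c$ include two with at least $|A'|/(2r^2)$ common neighbours in colour $c$. Thus the auxiliary graph has independence number at most $2r$. Partition the vertices of $B_c$ other than the $2r$ anchors into as few paths as possible. Taking one end from each path gives an independent set, so there are at most $2r$ paths. Each anchor is adjacent to all other vertices of $B_c$, so the anchors link these paths into a Hamilton cycle.

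Finally, for each $c$, insert a common neighbour in colour $c$ between each two consecutive vertices of this cycle. If $|B_c|=1$, take a single edge instead. We need $|B|$ vertices of $A$ in total, so they can be chosen distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:complete}]
Consider an $r$-locally coloured $\kn$ with classes $A,B$. Choose $n'=\lfloor n/2\rfloor$ vertices from each class. Between these sets, some colour has $e$ edges on $v$ vertices with $e/v\ge n'/(2r)$. Then $e\ge(e/v)^2\ge n'^2/(4r^2)$. Apply Lemma~\ref{lem:absorber} in this colour to obtain $A'\subseteq A$ and $B'\subseteq B$.

Apply Lemma~\ref{lem:almost} to the rest of the graph, with $\eta$ sufficiently small in terms of $r$. We may assume that no cycle is a single vertex. So the uncovered sets $X\subseteq A$ and $Y\subseteq B$ have the same size. By Lemma~\ref{lem:oneside}, we can cover $X$ using $B'$, and $Y$ using $A'$, with at most $2r$ cycles in total. These use equally many vertices of $A'$ and $B'$. Hence one more cycle covers what is left of $A'\cup B'$.

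For $K_n$, find $A'$ and $B'$ in the same way between two disjoint sets of size $\lfloor n/4\rfloor$, and apply Lemma~\ref{lem:almost} to the remaining complete graph. Split the uncovered vertices into two sets $X,Y$ of equal size, taking one vertex as a cycle if necessary. Then finish as before.
\end{proof}

\section{Colourings that need many paths}\label{sec:lower}

In this section we prove Theorem~\ref{thm:main}(b) and the lower bound in Theorem~\ref{thm:partial}. Our colouring is modelled on the permutation colourings used as examples for the biclique cover conjecture of Gy\'arf\'as and Lehel; see~\cite{CFGLT}. We replace the permutations by injections from a much smaller set, so that no single colour reaches much of $B$ through a prescribed value.

Let $s=\lfloor r/\ell\rfloor$, and let $n$ be large. Divide one class of $\kn$ as evenly as possible into sets $A_1,\dots,A_s$. Divide the other class $B$ as evenly as possible into sets $B_f$, one for each injection $f\colon\{1,\dots,s\}\to\{1,\dots,r\}$. Give all edges between $A_i$ and $B_f$ the colour $f(i)$.

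Since each $f$ is injective, a vertex of $B$ is joined in a given colour to at most one set $A_i$. So the non-trivial monochromatic components are the sets
\[
C_{ij}=A_i\cup\bigcup_{f(i)=j}B_f .
\]

Let $0\le\eps\le1$. Suppose that $m\le r\ell$ disjoint monochromatic paths cover all but $\eps n$ vertices. Let $k_i$ be the number of non-trivial paths that meet $A_i$, so that $\sum_ik_i\le m$. Call $i$ \emph{heavy} if $k_i>r/\ell$, and \emph{light} otherwise. There are at most $\ell^2$ heavy indices. A path in $C_{ij}$ has at most one more vertex in $B$ than in $A_i$. Therefore the trivial paths and the paths belonging to heavy indices together cover at most
\[
\ell^2\lceil n/s\rceil+m\le2\ell^3n/r
\]
vertices of $B$.

Now choose $f$ uniformly at random, and expose its values at the light indices one at a time. Each $f(i)$ is uniform among at least $r-s$ colours. At most $k_i$ of these are colours of non-trivial paths meeting $A_i$. So, using $1-x\ge e^{-x/(1-x)}$, the probability that $B_f$ meets no path belonging to a light index is at least
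\[
\prod_{i\text{ light}}\Big(1-\frac{k_i}{r-s}\Big)\ge\exp\Big(-\frac m{r-2r/\ell}\Big).
\]
For large $n$, we conclude that
\[
\exp\Big(-\frac m{r-2r/\ell}\Big)\le\eps+\frac{3\ell^3}r\le4\ell^3\max\{\eps,1/r\}.
\]
Taking logarithms gives
\[
m\ge r\ln\frac1{\max\{\eps,1/r\}}-O(r\ln\ell).
\]
This inequality is trivial if $m>r\ell$. The case $\eps=0$ is Theorem~\ref{thm:main}(b). Since every cycle contains a spanning path, the case $\eps\ge1/r$ completes the proof of Theorem~\ref{thm:partial}. \qed

\end{document}
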